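\documentclass[10pt,reqno]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\score}{GS}
\DeclareMathOperator{\Pat}{Pat}
\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}

\title{A Short Proof that Optimal Partially Ordered Partitions\\
Determine the Markov Equivalence Class of a Directed Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

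\begin{document}
\maketitle

\begin{abstract}
Semnani and Robeva used the $d$-separations of a directed graph, which may have cycles, to define a score on the partially ordered partitions of its vertices. They proved that every minimizer of this score determines the Markov equivalence class of the graph. Their proof rests on Richardson's characterization of Markov equivalence for cyclic graphs. We give a short proof that starts from the definition of $d$-separation and assumes neither result. Its main step shows that if two graphs share the features recorded by a minimizer, then a shortest connecting path in an ancestral moral graph of the first is also a connecting path for the second. Richardson's characterization is obtained along the way.

\vspace{4mm}
\noindent{\em Keywords:} causal discovery, directed cyclic graphs, Markov equivalence, $d$-separation, moral graph

\vspace{4mm}
\noindent{\em 2020 Mathematics Subject Classification:} 62D20 (Primary), 62H22, 05C20 (Secondary)
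\end{abstract}

\section{Introduction}\label{sec:intro}

Conditional independence statements can identify a causal graph only up to \emph{Markov equivalence}, that is, up to having the same $d$-separations. For acyclic graphs, an equivalence class is described by a skeleton and a set of immoralities~\cite{Frydenberg,VermaPearl}, and it can be learned by searching over orderings of the variables~\cite{RaskuttiUhler}. Partial orders play the same role in the presence of latent variables~\cite{Bernstein}. Systems with feedback require graphs with directed cycles, and for these both the description and the search are more involved.

Semnani and Robeva~\cite{SR} extended the ordering approach to all directed graphs. They assign a vector of counts, the \emph{graphical score}, to each partially ordered partition of the vertices. Their main theorem~\cite[Theorem~3.3]{SR} states that every minimizer determines the Markov equivalence class of the true graph $G^\star$. The proof has two layers. First, six propositions and a lemma show that the sets counted at a minimizer list certain features of $G^\star$. Second, a theorem of Richardson~\cite{Richardson}, the main result of a 56-page article, shows that these features characterize the class. Claassen and Mooij~\cite{CM} found a simpler formulation of Richardson's theorem, which they base on the original. The recent equivalence criteria of Meek and Sadeghi~\cite{MS} concern graphs in which any two non-adjacent vertices can be separated, a property that cyclic graphs need not have.

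In this work, we prove both layers directly. The second one takes about a page. It comes down to one lemma about two graphs $G,G'$ with the same features and a vertex set $S$. Suppose that an induced path rises to a single strongly connected component and falls again, and that its top is ancestral to $S$ in $G$ but not in $G'$. Then the two ends of the path are adjacent in the moral graphs of the ancestors of $S$, for both $G$ and $G'$ (Lemma~\ref{lem:key}). A shortest path in a moral graph has no such chords, so it carries over from $G$ to $G'$ unchanged. The only standard fact that we use is the moralization criterion for $d$-separation~\cite{LDLL,Spirtes}, and we include its proof.

Several ingredients are borrowed. The features are Richardson's. The paths that we call peaks are his uncovered itineraries with mutually exclusive end triples; they correspond to the v-structures and u-structures of~\cite{CM} and resemble Frydenberg's complexes in chain graphs~\cite{Frydenberg}. Choosing shortest paths, with colliders as close as possible to the conditioning set, is a familiar device in equivalence proofs~\cite{ARS,YM}. The comparison of scores in Section~\ref{sec:score} condenses the arguments of~\cite[Appendix~A]{SR}, and Lemma~\ref{lem:peak} is a variant of~\cite[Lemma~3.15]{SR}. To our knowledge, Lemma~\ref{lem:key} and the resulting proof of Richardson's theorem are new.

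All graphs have vertex set $V=\{1,\dots,n\}$ and no loops. A directed graph may contain both $u\to v$ and $v\to u$. It is convenient to treat partially ordered partitions as preorders.

\begin{definition}
A \emph{preorder} $\pi$ is a reflexive and transitive relation $\le_\pi$ on $V$. Vertices $u,v$ are \emph{equivalent} if $u\le_\pi v\le_\pi u$. For $S\subseteq V$, let
\[
\an_\pi(S)\coloneqq\{u\in V \mid u\le_\pi s\text{ for some }s\in S\}.
\]
For a directed graph $G$, write $u\le_G v$ if $u$ is an \emph{ancestor} of $v$, meaning that there is a directed path, possibly of length zero, from $u$ to $v$. This is a preorder. A set $A$ is \emph{ancestral} in $G$ if $\an_G(A)=A$.
\end{definition}

The equivalence classes of a preorder form a partially ordered partition, and every partially ordered partition arises from exactly one preorder. The classes of $\le_G$ are the strongly connected components of $G$.

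\medskip
\textbf{Organization.}
Section~\ref{sec:char} proves the characterization of Markov equivalence. Section~\ref{sec:score} states and proves the theorem of Semnani and Robeva. Section~\ref{sec:discussion} contains closing remarks, and Appendix~\ref{app:moral} proves the moralization criterion.

\section{Characterization of Markov Equivalence by Peaks}\label{sec:char}

Let $G$ be a directed graph, let $a\ne c$, and let $Z\subseteq V\setminus\{a,c\}$. An inner vertex $v$ of a path is a \emph{collider} if both of its edges on the path point into $v$, and a \emph{non-collider} otherwise. The vertices $a,c$ are \emph{$d$-connected given $Z$} if some path between them has all its colliders in $\an_G(Z)$ and all its non-colliders outside $Z$. Otherwise they are \emph{$d$-separated given $Z$}. Two sets are $d$-separated when all pairs drawn from them are, so Markov equivalence can be checked on pairs of vertices.

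For an ancestral set $A$, the \emph{moral graph} $M_G(A)$ is the undirected graph on $A$ in which two distinct vertices are adjacent if they are joined by an edge of $G$ or have a common child in $A$.

\begin{lemma}[Moralization criterion~\cite{LDLL,Spirtes}]\label{lem:moral}
The vertices $a,c$ are $d$-connected given $Z$ if and only if $M_G(\an_G(Z\cup\{a,c\}))$ contains a path from $a$ to $c$ that avoids $Z$.
\end{lemma}

See Appendix~\ref{app:moral} for a proof. We now introduce the features that characterize a Markov equivalence class.

\begin{definition}
Distinct vertices $x,y$ are \emph{$p$-adjacent} in $G$ if they are joined by an edge or have a common child in $\an_G(\{x,y\})$. The undirected graph of $p$-adjacencies is denoted by $H_G$.
\end{definition}

In both cases one of $x,y$ is an ancestor of the other. Thus vertices adjacent in $H_G$ are comparable under $\le_G$.

\begin{definition}\label{def:peak}
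Let $H$ be an undirected graph and $\pi$ a preorder. A \emph{peak} of $(H,\pi)$ is an induced (that is, chordless) path $(a_0,a_1,\dots,a_t,a_{t+1})$ in $H$, with $t\ge1$, whose inner vertices $a_1,\dots,a_t$ are equivalent and lie outside $\an_\pi(\{a_0,a_{t+1}\})$. A \emph{peak of $G$} is a peak of $(H_G,\le_G)$.
\end{definition}

\begin{definition}
A peak $(x,z,y)$ of $G$ with one inner vertex is \emph{perfect} if some common child of $x$ and $y$ is an ancestor of $z$, and \emph{imperfect} otherwise. The \emph{pattern} $\Pat(G)$ is the quadruple consisting of
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item the graph $H_G$,
\item the set of peaks of $G$,
\item the set of perfect peaks of $G$, and
\item the set of pairs $\big((x,a_1,\dots,a_t,y),(x,z,y)\big)$ of peaks of $G$ such that $(x,z,y)$ is imperfect and $a_1\le_G z$.
\end{enumerate}
\end{definition}

In Richardson's terms, the peaks with one inner vertex are the unshielded non-conductors, and the other induced paths on three vertices are the unshielded conductors. Equality of patterns is therefore a restatement of his six conditions, as listed in~\cite[Theorem~2.6]{SR}.

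\begin{example}\label{ex:cycle}
Let $G$ be the graph $1\to3\rightleftarrows4\leftarrow2$. Every pair except $\{1,2\}$ is $p$-adjacent. Up to reversal, the peaks are $(1,3,2)$ and $(1,4,2)$. Both are imperfect, and all four ordered pairs of them belong to~(iv). The graph $1\to4\rightleftarrows3\leftarrow2$ has the same pattern.
\end{example}

\begin{theorem}[Richardson~\cite{Richardson}]\label{thm:char}
Directed graphs with the same pattern are Markov equivalent.
\end{theorem}

The converse will follow from Theorem~\ref{thm:main}. The proof of Theorem~\ref{thm:char} uses three lemmas. The first reads moral graphs off the pattern, and the second finds peaks.

\begin{lemma}\label{lem:edges}
Let $A$ be ancestral in $G$. Distinct vertices $x,y\in A$ are adjacent in $M_G(A)$ if and only if they are $p$-adjacent or there is a perfect peak $(x,z,y)$ with $z\in A$.
\end{lemma}

\begin{proof}
Under either condition, $x$ and $y$ are joined by an edge or have a common child that is an ancestor of a vertex of $A$, and hence lies in $A$. Conversely, suppose that $x,y$ are adjacent in $M_G(A)$ but not $p$-adjacent. Then they have a common child $z\in A$ that is an ancestor of neither, and $(x,z,y)$ is a perfect peak.
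\end{proof}

\begin{lemma}\label{lem:peak}
Let $B$ be ancestral in $G$, and let $P$ be an induced path in $H_G$ with both ends in $B$. If $P$ is not contained in $B$, then some subpath of $P$ is a peak of $G$ whose inner vertices lie outside $B$.
\end{lemma}

\begin{proof}
Let $v$ be $\le_G$-maximal among the vertices of $P$ outside $B$. Take the longest subpath through $v$ whose vertices are all equivalent to $v$. It avoids $B$, so it is preceded and followed by vertices of $P$. If one of these two vertices $u$ satisfied $v\le_G u$, it would lie outside $B$ and be equivalent to $v$ by maximality, contrary to the choice of the subpath. Adding the two vertices therefore gives a peak.
\end{proof}

\begin{lemma}\label{lem:key}
Suppose that $\Pat(G)=\Pat(G')$. Let $S\subseteq V$, and put $A=\an_G(S)$ and $A'=\an_{G'}(S)$. If some peak from $x$ to $y$ has its inner vertices in $A\setminus A'$, then there is a perfect peak $(x,z,y)$ with $z\in A\cap A'$.
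\end{lemma}

\begin{proof}
Among the peaks $P=(x,a_1,\dots,a_t,y)$ with inner vertices in $A\setminus A'$, and the directed paths $Q$ in $G$ from $a_1$ to $S$, choose a pair with $Q$ as short as possible. The set
\[
B\coloneqq\{v\in V\mid a_1\not\le_{G'}v\}
\]
is ancestral in $G'$. It contains $S$ because $a_1\notin A'$. Since $P$ is a peak of $G'$, it also contains $x$ and $y$, but none of $a_1,\dots,a_t$. Let $z$ be the first vertex of $Q$ in $B$. Then
\begin{equation}\label{eq:z}
a_1\le_G z\qquad\text{and}\qquad a_1\not\le_{G'}z.
\end{equation}
Since $P$ is also a peak of $G$, the first relation gives $z\notin\an_G(\{x,y\})$.

We claim that $z$ is $p$-adjacent to both $x$ and $y$. Start at either of them, follow $P$ to $a_1$, and then follow $Q$ to $z$. This is a walk in $H_G$ whose ends are distinct and in $B$, and whose inner vertices lie outside $B$. It is nondecreasing for $\le_G$: its first step goes up because $p$-adjacent vertices are comparable and $P$ is a peak, and its other steps join equivalent vertices or follow edges of $G$. Take a shortest subsequence that is still a walk in $H_G$ with the same ends. This is a nondecreasing induced path, so it contains no peak of $G$, and hence no peak of $G'$. By Lemma~\ref{lem:peak} for $G'$, it is contained in $B$. Thus it has no inner vertices, which proves the claim.

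It follows that $(x,z,y)$ is a peak. If it were imperfect, then by~\eqref{eq:z} the pair $(P,(x,z,y))$ would belong to part~(iv) of $\Pat(G)$ but not of $\Pat(G')$. So it is perfect. Finally, $z\in A$, and the part of $Q$ from $z$ onward is shorter than $Q$. Our minimal choice therefore forces $z\in A'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Let $\Pat(G)=\Pat(G')$, and write $H=H_G=H_{G'}$. Suppose that $a,c$ are $d$-connected given $Z$ in $G$. Put $S=Z\cup\{a,c\}$, $A=\an_G(S)$ and $A'=\an_{G'}(S)$. By Lemma~\ref{lem:moral}, there is a path from $a$ to $c$ in $M_G(A)$ that avoids $Z$. Let $W$ be a shortest one, so that $W$ has no chord in $M_G(A)$. We show that $W$ is a path in $M_{G'}(A')$. By Lemma~\ref{lem:moral} and the symmetry between $G$ and $G'$, this proves the theorem.

First consider an edge $xy$ of $W$ that is not in $H$. By Lemma~\ref{lem:edges}, there is a perfect peak $(x,z,y)$ with $z\in A$. By Lemma~\ref{lem:key}, we may take $z\in A'$. As the peak is perfect in $G'$, the vertices $x,y$ have a common child in $G'$ that lies in $A'$. Hence $x,y\in A'$, and $xy$ is an edge of $M_{G'}(A')$.

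Deleting these edges cuts $W$ into paths of $H$ with ends in $A'$. These paths are induced in $H$ by Lemma~\ref{lem:edges}. If one of them left $A'$, then by Lemma~\ref{lem:peak} for $G'$ it would contain a peak with inner vertices in $A\setminus A'$. By Lemmas~\ref{lem:key} and~\ref{lem:edges}, the ends of this peak would be adjacent in $M_G(A)$, giving a chord of $W$. So all these paths lie in $A'$, and by Lemma~\ref{lem:edges} they are paths in $M_{G'}(A')$.
\end{proof}

\section{Determining the Markov equivalence class}\label{sec:score}

As in~\cite{SR}, we are given the conditional independence statements of a distribution that is Markov and faithful to a directed graph $G^\star$. In other words, $a\indep c\mid Z$ holds exactly when $a,c$ are $d$-separated given $Z$ in $G^\star$. For distinct $a,c\in B\subseteq V$, we say that \emph{$B$ separates $a$ and $c$} if $a\indep c\mid B\setminus\{a,c\}$.

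\subsection{The score}

The following is the score of~\cite[Definition~3.2]{SR}, written in terms of preorders and peaks.

\begin{definition}\label{def:score}
Let $\pi$ be a preorder.
\begin{itemize}[itemsep=1pt]
\item $E^{(1)}_\pi$ is the set of pairs $(a,c)$ of distinct vertices that are not separated by $\an_\pi(\{a,c\})$. Let $H_\pi$ be the undirected graph with these edges. A \emph{triple} is an induced path $(a,b,c)$ in $H_\pi$.
\item $E^{(2)}_\pi$ is the set of triples $(a,b,c)$ with $b\in\an_\pi(\{a,c\})$.
\item $E^{(3)}_\pi$ is the set of triples $(a,b,c)$ such that $\an_\pi(\{a,b,c\})$ does not separate $a$ and $c$.
\item $D_\pi$ is the set of peaks of $(H_\pi,\pi)$, and $D^{(t)}_\pi$ is the set of those with $t$ inner vertices, for $1\le t\le n-2$. In particular, $D^{(1)}_\pi$ is the complement of $E^{(2)}_\pi$ in the set of triples.
\item $E^{(6)}_\pi$ is the set of pairs $\big(P,(a_0,b,a_{t+1})\big)$ such that $P=(a_0,\dots,a_{t+1})\in D_\pi$, the triple $(a_0,b,a_{t+1})$ lies in $D^{(1)}_\pi\setminus E^{(3)}_\pi$, and $a_1\le_\pi b$.
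\item $E^{(4)}_\pi$ is the set of pairs in $E^{(6)}_\pi$ whose first member $P$ also lies in $D^{(1)}_\pi\setminus E^{(3)}_\pi$.
\end{itemize}
The \emph{graphical score} of $\pi$ is
\begin{equation}\label{eq:score}
\score(\pi)\coloneqq\Big(|E^{(1)}_\pi|,\,|E^{(2)}_\pi|,\,|E^{(3)}_\pi|,\,|E^{(4)}_\pi|,\,-|D^{(2)}_\pi|,\dots,-|D^{(n-2)}_\pi|,\,|E^{(6)}_\pi|\Big),
\end{equation}
and scores are compared lexicographically. We put $\Pat_\pi\coloneqq(H_\pi,D_\pi,E^{(3)}_\pi,E^{(6)}_\pi)$.
\end{definition}

The quadruple $\Pat_\pi$ can be read off the sets counted in~\eqref{eq:score}. We write $\star$ for the preorder $\le_{G^\star}$. We can now state the main theorem.

\begin{theorem}[{Semnani and Robeva~\cite[Theorem~3.3]{SR}}]\label{thm:main}
The preorder $\star$ minimizes the graphical score, and the sets counted in~\eqref{eq:score} are the same for all minimizers. Every minimizer $\pi$ determines the Markov equivalence class of $G^\star$: this class is
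\[
\{G\mid \Pat(G)=\Pat_\pi\}.
\]
\end{theorem}

\begin{remark}
Here, as in~\cite{SR}, a minimizer determines the class through its sets. The preorder alone cannot do so. For instance, when $n=2$, every preorder is a minimizer for every graph.
\end{remark}

\begin{example}
Let $G^\star$ be the graph of Example~\ref{ex:cycle}. Counting tuples and their reversals separately, $\score(\star)=(10,0,0,8,0,8)$. The preorder with a single class has score $(10,4,0,0,0,0)$. It finds the correct $p$-adjacencies but misses the peaks, and the second coordinate rules it out.
\end{example}

\subsection{Minimizing the score}

Write $H=H_{G^\star}$. Lemmas~\ref{lem:moral} and~\ref{lem:edges} give two facts about distinct vertices $a,c$ of a set $B$.
\begin{enumerate}[label=(S\arabic*),itemsep=1pt]
\item\label{S1} If $B$ is ancestral in $G^\star$, then it fails to separate $a$ and $c$ exactly when they are adjacent in $M_{G^\star}(B)$.
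\item\label{S2} If $B$ separates $a$ and $c$, then every path of $H$ from $a$ to $c$ within $\an_{G^\star}(B)$ has an inner vertex in $B$, and no perfect peak $(a,b,c)$ of $G^\star$ has $b\in B$.
\end{enumerate}

\begin{proposition}\label{prop:true}
We have $\Pat_\star=\Pat(G^\star)$.
\end{proposition}

\begin{proof}
By definition, $a,c$ are $p$-adjacent exactly when they are adjacent in $M_{G^\star}(\an_{G^\star}(\{a,c\}))$. So~\ref{S1} gives $H_\star=H$, and $D_\star$ is the set of peaks of $G^\star$. Again by~\ref{S1}, a triple $(a,b,c)$ lies in $E^{(3)}_\star$ exactly when $a,c$ have a common child in $\an_{G^\star}(\{a,b,c\})$. Since $a,c$ are not $p$-adjacent, such a child is an ancestor of neither $a$ nor $c$. It is therefore an ancestor of $b$, and $b$ is not an ancestor of $a$ or $c$ either. Thus $E^{(3)}_\star$ is the set of perfect peaks, and $E^{(6)}_\star$ is then part~(iv) of the pattern.
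\end{proof}

\begin{proposition}\label{prop:compare}
For every preorder $\pi$, we have $E^{(1)}_\star\subseteq E^{(1)}_\pi$. If equality holds, then so do the following.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item\label{ca} $E^{(3)}_\star\subseteq E^{(3)}_\pi$.
\item\label{cb} If $D^{(s)}_\pi=D^{(s)}_\star$ for all $1\le s<t$, then $D^{(t)}_\pi\subseteq D^{(t)}_\star$.
\item\label{cc} If $D^{(1)}_\pi=D^{(1)}_\star$ and $E^{(3)}_\pi=E^{(3)}_\star$, then every pair in $E^{(6)}_\star$ whose first member lies in $D_\pi$ belongs to $E^{(6)}_\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
By~\ref{S2}, no set separates two $p$-adjacent vertices, and no set containing a perfect peak separates its ends. Together with Proposition~\ref{prop:true}, this gives the first inclusion and~\ref{ca}.

For~\ref{cb}, let $P=(a_0,\dots,a_{t+1})\in D^{(t)}_\pi$ and $B=\an_\pi(\{a_0,a_{t+1}\})$. The ends of $P$ are not adjacent in $H_\pi$, so $B$ separates them. No inner vertex of $P$ lies in $B$, so by~\ref{S2}, $P$ is not contained in $\an_{G^\star}(B)$. By Lemma~\ref{lem:peak}, some subpath $P'$ is a peak of $G^\star$. If $P'\ne P$, then $P'\in D_\pi$ by hypothesis. This is impossible, because one end of $P'$ is then an inner vertex of $P$, and so is $\pi$-equivalent to the inner vertices of $P'$. Hence $P=P'\in D^{(t)}_\star$.

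For~\ref{cc}, let $(P,(a_0,b,a_{t+1}))$ be such a pair, with $P=(a_0,\dots,a_{t+1})$. The triple $(a_0,b,a_{t+1})$ lies in $D^{(1)}_\pi\setminus E^{(3)}_\pi$, so $B=\an_\pi(\{a_0,b,a_{t+1}\})$ separates the ends of $P$. The inner vertices of $P$ are ancestors of $b$ in $G^\star$, so by~\ref{S2} one of them, say $a_i$, lies in $B$. Since $P\in D_\pi$, we have $a_i\notin\an_\pi(\{a_0,a_{t+1}\})$. Hence $a_1\le_\pi a_i\le_\pi b$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi$ be a preorder whose sets in~\eqref{eq:score} are not all equal to those of $\star$, and consider the first position at which they differ. We claim that there the set for $\pi$ contains the set for $\star$ if it is an $E^{(i)}$, and is contained in it if it is a $D^{(t)}$. This follows from Proposition~\ref{prop:compare}:
\begin{itemize}[itemsep=0pt]
\item for $E^{(1)}$, use the first inclusion, and for $E^{(3)}$, use~\ref{ca};
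\item for $E^{(2)}$, use~\ref{cb} with $t=1$ and take complements, and for $D^{(t)}$, use~\ref{cb};
\item for $E^{(4)}$, use~\ref{cc}, noting that $D^{(1)}\setminus E^{(3)}$ is the same for $\pi$ and $\star$;
\item for $E^{(6)}$, use~\ref{cc}, noting that $D_\pi=D_\star$.
\end{itemize}
The inclusion is strict, so $\score(\pi)>\score(\star)$. Hence the minimizers are exactly the preorders with the same sets as $\star$.

Now let $\pi$ be a minimizer. By Proposition~\ref{prop:true}, $\Pat_\pi=\Pat(G^\star)$. If $\Pat(G)=\Pat_\pi$, then $G$ is Markov equivalent to $G^\star$ by Theorem~\ref{thm:char}. Conversely, if $G$ is Markov equivalent to $G^\star$, then both graphs give the same sets and scores in Definition~\ref{def:score}. The argument above thus applies with $G$ in place of $G^\star$, and yields $\Pat_\pi=\Pat(G)$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The last paragraph of the proof shows that Markov equivalent graphs have the same pattern. Together with Theorem~\ref{thm:char}, this gives both directions of Richardson's characterization in the form used in~\cite{SR}. The proof also shows that the coordinate $|E^{(4)}_\pi|$ can be deleted from the score without changing the set of minimizers. Indeed, no part of Proposition~\ref{prop:compare} assumes that the sets $E^{(4)}$ agree, and $E^{(4)}_\pi$ is determined by $\Pat_\pi$.

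Our argument concerns global minimizers. It does not address the two conjectures in~\cite{SR}, on reaching a minimizer by greedy search and on constructing a graph from it efficiently. It would be interesting to know whether Lemma~\ref{lem:key} has an analogue for cyclic graphs with latent variables.

\appendix
\section{Proof of the moralization criterion}\label{app:moral}

The following argument is standard. We include it to show that directed cycles cause no difficulty.

\begin{proof}[Proof of Lemma~\ref{lem:moral}]
Let $A=\an_G(Z\cup\{a,c\})$. Every vertex of a $d$-connecting path is an ancestor of an end or of a collider, and so lies in $A$. No two colliders are consecutive, and the two neighbors of a collider are adjacent in $M_G(A)$. Deleting the colliders thus leaves a path in $M_G(A)$ that avoids $Z$.

Conversely, take a path from $a$ to $c$ in $M_G(A)$ that avoids $Z$. Inserting common children turns it into a walk in $G$ with colliders in $A$ and non-colliders outside $Z$, where each occurrence of a vertex is classified separately. A collider $v\notin\an_G(Z)$ has a directed path to $a$ or $c$, say to $c$, and this path avoids $Z$. Replacing the part of the walk after $v$ by this path removes that collider and creates none. Repeating this, we obtain a walk with colliders in $\an_G(Z)$ and non-colliders outside $Z$.

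Take a shortest such walk. Its ends do not recur, since otherwise we could truncate it. Suppose that an inner vertex $v$ occurs twice, and delete the part between the two occurrences. If $v$ is now a non-collider, then one of the two occurrences was a non-collider, so $v\notin Z$. If $v$ is now a collider, then the old walk had a forward edge just before the first occurrence and a backward edge just after the second. Its first collider at or after the first occurrence is then a descendant of $v$, so $v\in\an_G(Z)$. In both cases we get a shorter walk of the same kind, a contradiction. Hence the walk is a $d$-connecting path.
\end{proof}

\end{document}
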